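\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\theenumi}{\Roman{enumi}}

\newcommand{\Ri}{{\bf R}}
\newcommand{\Zi}{{\bf Z}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\cc}{{\cal C}}
\newcommand{\ce}{{\cal E}}
\newcommand{\cg}{{\cal G}}
\newcommand{\ci}{{\cal I}}
\newcommand{\cx}{{\cal X}}

\begin{document}

\begin{center}
{\Large\bf Uniqueness of diffusion operators}\\[2mm]
{\Large\bf and regularity of the coefficients}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $H=-\sum_{k,l=1}^d\partial_k\,c_{kl}\,\partial_l$ be a real, symmetric, uniformly elliptic operator on $C_c^\infty(\Ri^d)$, $d\geq3$. We assume that $C=(c_{kl})$ is bounded, has bounded divergence and equals the identity outside a ball, and we determine how regular $C$ must be for $H$ to specify a unique evolution.

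First we prove that $C\in W^{1,s}_{\loc}$ guarantees $L_p$-uniqueness if and only if $s\geq\min(2p,d)$. Thus the threshold is $2$ for $L_1$-uniqueness and $\min(4,d)$ for essential self-adjointness. The counterexamples below the threshold satisfy $\divv C=0$.

Secondly, we show that $H$ can be Markov unique without being $L_p$-unique for any $p$, although $C$ is divergence-free and is smooth outside a compact set of dimension arbitrarily close to $d-2$. The corresponding Cauchy equation has infinitely many bounded probability solutions for each bounded initial density.
\end{abstract}

\section{Introduction}\label{S1}

Let $d\geq3$ and consider the operator
\[
H=-\sum^d_{k,l=1}\partial_k\,c_{kl}\,\partial_l\;,\qquad D(H)=C_c^\infty(\Ri^d)\;,
\]
where $C=(c_{kl})$ is a real, symmetric, measurable matrix. Write $(\divv C)_l=\sum_k\partial_kc_{kl}$. We assume throughout that there are $\mu,\nu>0$ such that
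\begin{equation}
\mu I\leq C\leq\nu I\;,\qquad \divv C\in L_\infty\;,\qquad C=I\mbox{ outside a ball}\;.
\label{e1}
\end{equation}
Then $H\varphi$ is bounded and compactly supported for each $\varphi\in D(H)$. So $H$ acts on all the spaces $L_p=L_p(\Ri^d)$, and it is positive and symmetric on $L_2$. We call $H$ {\it $L_p$-unique} if exactly one of its extensions generates a strongly continuous semigroup on $L_p$. For $p=2$ this is essential self-adjointness. We call $H$ {\it Markov unique} if exactly one of its self-adjoint extensions generates a submarkovian semigroup.

For locally Lipschitz coefficients on a general domain, Robinson and Sikora \cite{RS} and Robinson \cite{Rob} showed that Markov uniqueness and $L_1$-uniqueness are equivalent under growth conditions at infinity. In \cite{Rob} the conditions are boundedness of the Riemannian balls and T\"acklind's bound on their volume. Conditions~(\ref{e1}) leave no boundary and no growth, so any failure of uniqueness must have a local cause. Our aim is to decide whether such a failure occurs and, if so, at which level of regularity. The question is most basic when $\divv C=0$. Then $H=-\sum c_{kl}\,\partial_k\partial_l$ is in divergence and non-divergence form simultaneously, and its definition involves no derivatives of the coefficients.

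Let $\cc_s$ denote the set of $C$ which satisfy (\ref{e1}), for some $\mu$ and $\nu$, and whose entries are in $W^{1,s}_{\loc}(\Ri^d)$.

\begin{thm}\label{t1}
Let $d\geq3$ and $1\leq p,s<\infty$. The following conditions are equivalent:
\begin{enumerate}
\item\label{t1-1} $H$ is $L_p$-unique for each $C\in\cc_s$,
\item\label{t1-2} $H$ is $L_p$-unique for each $C\in\cc_s$ with $\divv C=0$,
\item\label{t1-3} $s\geq\min(2p,d)$.
\end{enumerate}
\end{thm}

The main implication is \ref{t1-2}$\Rightarrow$\ref{t1-3}. It follows from the next theorem.

\begin{thm}\label{t2}
Let $1\leq p<\infty$ and $1<s<\min(2p,d)$. There is a $C\in\cc_s$ with $\divv C=0$, smooth outside a compact set $\Sigma$ of Hausdorff dimension at most $d-s$, such that $H$ is Markov unique but not $L_p$-unique. Moreover, one has the following refinements.
\begin{enumerate}
\item\label{t2-1} If $s<2$ then $C$ can be chosen such that $H$ is not $L_p$-unique for any $p\in[1,\infty)$, its deficiency indices are infinite, and there is a H\"older continuous $u\in W^{1,s}\backslash W^{1,2}$ of compact support with $\divv(C\nabla u)\in L_\infty$.
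\item\label{t2-2} If $2p>d$ then $C$ can be chosen such that $\Sigma$ is a single point.
\end{enumerate}
\end{thm}

Thus Markov uniqueness does not imply $L_1$-uniqueness, even for uniformly elliptic operators without drift. Moreover, on $\Ri^3$ one point of discontinuity of a divergence-free $C$ can destroy essential self-adjointness. The dimension of $\Sigma$ is also optimal, since Serrin's theorem on removable singularities (\cite{Ser2}, Theorem~10) gives $L_p$-uniqueness whenever $C$ is locally Lipschitz outside a compact set of dimension less than $d-2p$.

The non-uniqueness persists within the class of probability distributions.

\begin{cor}\label{c1}
Let $C$ be as in Theorem~{\rm\ref{t2}.\ref{t2-1}}. For each probability measure $\rho_0$ the equation
\begin{equation}
\partial_t\rho_t=\sum^d_{k,l=1}\partial_k\partial_l(c_{kl}\,\rho_t)
\label{e2}
\end{equation}
has infinitely many weakly continuous distributional solutions with initial value $\rho_0$ such that $\rho_t$ is a probability density for all $t>0$. If $\rho_0$ has a bounded density these solutions can be chosen bounded.
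\end{cor}

Two kinds of counterexample precede Theorem~\ref{t2}. First, Serrin \cite{Ser1} found distributional solutions of $\divv(C\nabla u)=0$ which are not in $W^{1,2}_{\loc}$. Bounded solutions with Cantor singularities arise in the planar theory of quasiregular maps (see \cite{CFMOZ}). In these examples $\divv C$ is unbounded. Secondly, Nadirashvili \cite{Nad} and Safonov \cite{Saf} showed that the martingale problem for a non-divergence operator with measurable coefficients can be ill-posed. More recently Le, Sun and Tran \cite{LST} constructed solutions of unbounded variation for such operators. These results impose no symmetry on the operator and make no assertion about $L_p$-uniqueness.

In the positive direction, uniqueness for (\ref{e2}) with Sobolev coefficients has been studied in \cite{LBL}, \cite{Tre} and \cite{BCC}. The condition $C\in W^{1,2p}_{\loc}$ occurs in the pathwise uniqueness theorem of Champagnat and Jabin \cite{CJ}. Integrability of fourth powers is also a familiar criterion for self-adjointness of Dirichlet operators \cite{LS}. We claim no novelty for the implication \ref{t1-3}$\Rightarrow$\ref{t1-1} when $p=1$, $p=2$ or $s\geq d$, but we give a short proof for all $p$. Finally, Theorem~4.3 of Figalli \cite{Fig} asserts uniqueness of $L_2$-solutions of (\ref{e2}) with no spatial regularity beyond a bound on $\divv C$. Corollary~\ref{c1} shows that this cannot hold for arbitrary distributional solutions if $d\geq3$. Uniqueness among solutions of finite energy is not affected.

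Our construction uses thin, highly conducting fibres. These are familiar in homogenization from the work of Khruslov (see \cite{BB}). A fibre parallel to the $x_3$-axis, placed in a harmonic field $P$, acquires a line charge proportional to $\partial_3^2P$. The potential of this charge is logarithmic, so the $L_1$-norm of its second derivatives grows without bound as the fibre becomes thinner. We arrange the fibres in a divergence-free manner and insert small copies of the whole configuration beside them. The resulting amplification is measured by an eigenvalue of a transfer operator, and the dual eigenvector gives the singular solution.

Section~\ref{S2} contains preparatory material. The positive part of Theorem~\ref{t1} is proved in Section~\ref{S3} and the examples are constructed in Section~\ref{S4}. Their Markov uniqueness and Corollary~\ref{c1} are established in Section~\ref{S5}.

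\section{Preliminaries}\label{S2}

We first recall the standard criterion for $L_p$-uniqueness. Secondly, we estimate the effect of inserting small inclusions in a conducting medium. All functions are real, and $(\,\cdot\,,\,\cdot\,)$ denotes the integral of a product.

\subsection{Cores}\label{S2.1}

The form $h(\varphi,\chi)=\int C\nabla\varphi\cdot\nabla\chi$ with domain $W^{1,2}(\Ri^d)$ is a Dirichlet form. It determines the Friedrichs extension $H_F$ of $H$ and a submarkovian semigroup $S$. Let $H_p$ be the generator of $S$ on $L_p$, $1\leq p<\infty$. If $\varphi\in D(H_F)$ and $\varphi,H_F\varphi\in L_p$ then $\varphi\in D(H_p)$ and $H_p\varphi=H_F\varphi$. In particular $H_p$ extends $H$. Therefore $H$ is $L_p$-unique if and only if $C_c^\infty(\Ri^d)$ is a core of $H_p$ (\cite{Ebe}, Chapter~1, Appendix~A, Theorem~1.2). Equivalently, $(\lambda I+H)C_c^\infty(\Ri^d)$ is dense in $L_p$ for some $\lambda>0$.

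\subsection{Cells}\label{S2.2}

Let $B_r$ be the open ball of radius $r$ about the origin. Set $B=B_1$ and $\|\varphi\|=\|\nabla\varphi\|_{L_2(B)}$. Let $\cx$ be the Hilbert space of harmonic functions in $W^{1,2}(B)$, modulo constants, with this norm. When a representative of $P\in\cx$ is needed we take $P(0)=0$. For $\varphi\in W^{1,2}(B)$ let $\Pi\varphi$ be the harmonic function with the same boundary values.

A {\it cell} is a bounded, measurable, symmetric matrix $A$ on $\Ri^d$ such that $A\geq2^{-1}I$, $\divv A=0$ and $A=I$ outside $B_{2/3}$. Set
\[
\ce_A(\varphi,\chi)=\int_BA\nabla\varphi\cdot\nabla\chi\;,\qquad \ce_A(\varphi)=\ce_A(\varphi,\varphi)\;.
\]
A function $w\in W^{1,2}(B)$ is {\it $A$-harmonic} if $\ce_A(w,\varphi)=0$ for all $\varphi\in W^{1,2}_0(B)$. Let $E_AP$ be the $A$-harmonic function with the boundary values of $P$. The symmetric form
\[
k_A(P,Q)=\ce_A(E_AP,E_AQ)-\ce_I(P,Q)
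\]
on $\cx$ measures the visibility of the cell from outside. Its norm is
\[
\sigma(A)=\sup\{|k_A(P,P)|:\|P\|=1\}\;.
\]

\begin{lemma}\label{l1}
There is a $c>0$, depending only on $d$, such that
\[
\sigma(A)\leq c\,\sup\{\|\nabla(E_AP-P)\|_{L_2(B\backslash B_{2/3})}:\|P\|=1\}\;.
\]
\end{lemma}
\begin{proof}
Fix a smooth $\chi$ which is zero on $B_{2/3}$ and one near $\partial B$. Both $E_AP-\chi P$ and $P-\chi P$ are in $W^{1,2}_0(B)$. Hence
\[
k_A(P,P)=\ce_A(E_AP,\chi P)-\ce_I(P,\chi P)=\ce_I(E_AP-P,\chi P)\;.
\]
But $\|\chi P\|\leq c\,\|P\|$ by the Poincar\'e inequality.
\end{proof}

If $F(x)=x_0+\ell\,Ox$, with $\ell>0$ and $O$ orthogonal, and $M$ is a matrix function we set $(F_*M)(x)=O\,M(F^{-1}x)\,O^T$. This operation preserves the condition $\divv M=0$. Moreover,
\begin{equation}
\int_{F(B)}(F_*A)\nabla\varphi\cdot\nabla\chi=\ell^{\,d-2}\,\ce_A(\varphi\circ F,\chi\circ F)\;.
\label{e3}
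\end{equation}
Now let $F_i$ be finitely many such maps, with ratios $\ell_i$. Assume the balls $D_i=F_i(B)$ have disjoint closures in $B_{2/3}$ and that $A=I$ on $U=\bigcup_iD_i$. If $A'$ is a second cell then
\[
A[A']=A+\sum_iF_{i*}(A'-I)
\]
is again a cell. It equals $F_{i*}A'$ on $D_i$ and $A$ outside $U$.

\begin{lemma}\label{l2}
Assume $\sigma(A')\leq1/2$. Let $P\in\cx$, $w_0=E_AP$ and $w=E_{A[A']}P$. Define $\hat w$ by $\hat w=w$ outside $U$ and $\hat w\circ F_i=\Pi(w\circ F_i)$. Then
\[
\|\hat w-w_0\|\leq3\,\sigma(A')\,\|\nabla w_0\|_{L_2(U)}\;.
\]
\end{lemma}
\begin{proof}
The function $\varphi=\hat w-w_0$ is in $W^{1,2}_0(B)$ and is harmonic on each $D_i$. Define $\check\varphi$ by $\check\varphi=\varphi$ outside $U$ and $\check\varphi\circ F_i=E_{A'}(\varphi\circ F_i)$. Since $w\circ F_i=E_{A'}(\hat w\circ F_i)$ it follows from (\ref{e3}) that
\[
0=\ce_{A[A']}(w,\check\varphi)=\ce_A(\hat w,\varphi)+\sum_i\ell_i^{\,d-2}\,k_{A'}(\hat w\circ F_i,\varphi\circ F_i)\;.
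\]
But $\ce_A(w_0,\varphi)=0$ and $\|\nabla\varphi\|_{L_2(U)}^2\leq\ce_A(\varphi)$. Therefore
\[
\ce_A(\varphi)\leq\sigma(A')\,\|\nabla\hat w\|_{L_2(U)}\|\nabla\varphi\|_{L_2(U)}
\leq\sigma(A')\Big(\|\nabla w_0\|_{L_2(U)}+\ce_A(\varphi)^{1/2}\Big)\ce_A(\varphi)^{1/2}\;.
\]
So $\ce_A(\varphi)^{1/2}\leq2\,\sigma(A')\,\|\nabla w_0\|_{L_2(U)}$. Finally $\|\varphi\|^2\leq2\,\ce_A(\varphi)$.
\end{proof}

\section{$L_p$-uniqueness}\label{S3}

The classes $\cc_s$ decrease with $s$. Hence the implication \ref{t1-3}$\Rightarrow$\ref{t1-1} of Theorem~\ref{t1} is a consequence of the following proposition.

\begin{prop}\label{p1}
If $C\in\cc_{2p}$, or if $p>1$ and $C\in\cc_d$, then $H$ is $L_p$-unique.
\end{prop}
\begin{proof}
First let $p>1$ and $C\in\cc_d$. Then $C$ has vanishing mean oscillation, by the Poincar\'e inequality. Moreover, $H=-\sum c_{kl}\,\partial_k\partial_l-(\divv C)\cdot\nabla$ has bounded first-order coefficients. For such operators $\lambda I+H$ is a bounded map of $W^{2,p}(\Ri^d)$ onto $L_p$ for all large $\lambda$ (see \cite{Kry}). So $(\lambda I+H)C_c^\infty(\Ri^d)$ is dense.

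Secondly, let $C\in\cc_{2p}$. Fix $f\in C_c^\infty(\Ri^d)$ and set $w=(I+H_F)^{-1}f$. Then $w\in W^{1,2}\cap L_1\cap L_\infty$. We claim that $\nabla w\in L_{2p}$. The argument combines Lipschitz truncation \cite{AF} with a comparison of level sets in the manner of \cite{CP}.

Let $m$ be the Hardy--Littlewood maximal function of $|\nabla C|$, so $m\in L_{2p}$. Outside a null set one has
\[
|C(x)-C(x')|\leq c\,|x-x'|\,(m(x)+m(x'))\;.
\]
For $\gamma\geq1$ extend $C$ from $\{m\leq\gamma\}$ to a Lipschitz function on $\Ri^d$. Then compose with the nearest point projection onto the convex set of symmetric matrices between $\mu I$ and $\nu I$. One obtains a matrix $C_\gamma$ with Lipschitz constant at most $c'\gamma$ which equals $C$ almost everywhere on $\{m\leq\gamma\}$.

Let $w_\gamma\in W^{1,2}$ solve $w_\gamma-\divv(C_\gamma\nabla w_\gamma)=f$. Then $\|w_\gamma\|_\infty\leq\|f\|_\infty$. The interior gradient estimate (\cite{GT}, Theorem~8.32 and Corollary~8.36), applied on balls of radius $\gamma^{-1}$, gives $\|\nabla w_\gamma\|_\infty\leq K\gamma$ with $K$ independent of $\gamma$. Testing the two equations with $w-w_\gamma$ one finds
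\[
\mu\,\|\nabla(w-w_\gamma)\|_2\leq\|(C-C_\gamma)\nabla w_\gamma\|_2\leq\nu K\gamma\,|\{m>\gamma\}|^{1/2}\;.
\]
Consequently
\[
|\{|\nabla w|>2K\gamma\}|\leq(\nu/\mu)^2\,|\{m>\gamma\}|
\]
for all $\gamma\geq1$. Since $m\in L_{2p}$ and $\nabla w\in L_2$ the claim follows.

Now let $\eta_\varepsilon$ be a standard mollifier and set $w^\varepsilon=\eta_\varepsilon*w$. Then
\[
w^\varepsilon-\divv(C\nabla w^\varepsilon)=\eta_\varepsilon*f+\divv\Big(\eta_\varepsilon*((C-I)\nabla w)-(C-I)(\eta_\varepsilon*\nabla w)\Big)\;.
\]
The DiPerna--Lions commutator lemma (\cite{Lio}, Lemma~2.3) states that
\[
\partial_k\big(\eta_\varepsilon*(b\,\varphi)-b\,(\eta_\varepsilon*\varphi)\big)\to0
\]
in $L_p$ as $\varepsilon\to0$ whenever $b\in W^{1,2p}$ and $\varphi\in L_{2p}$. So $w^\varepsilon-\divv(C\nabla w^\varepsilon)\to f$ in $L_p$. But $w^\varepsilon$ is a smooth function in $W^{2,p}$, and $C=I$ outside a ball. Hence $w^\varepsilon$ can be cut off at infinity with an arbitrarily small error in the graph norm. Thus $f$ is in the $L_p$-closure of $(I+H)C_c^\infty(\Ri^d)$, and this range is dense.
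\end{proof}

\section{Non-uniqueness}\label{S4}

In this section we construct the operators of Theorem~\ref{t2}. The construction depends on a large integer $L$. The letter $c$ denotes positive constants which are independent of $L$ and of the family $\ci$ chosen in Subsection~\ref{S4.2}. Constants denoted by $K$ may depend on both.

\subsection{A cell of fibres}\label{S4.1}

Write $x=(y,z)$ with $y=(x_1,x_2)$ and $z=(x_3,\ldots,x_d)$. For $\psi\in C_c^\infty(\Ri^d)$ define the symmetric matrix $M$ by
\begin{equation}
M\xi\cdot\xi=(\Delta_y\psi)\,\xi_3^2-2\,\xi_3\,\xi_y\cdot\nabla_y\partial_3\psi+(\partial_3^2\psi)\,|\xi_y|^2\;,
\label{e4}
\end{equation}
where $\xi_y=(\xi_1,\xi_2)$. Then $\divv M=0$. Indeed the divergence of the third row is $-\Delta_y\partial_3\psi+\partial_3\Delta_y\psi$, that of row $k\leq2$ is $\partial_k\partial_3^2\psi-\partial_3\partial_k\partial_3\psi$, and the other rows vanish.

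Fix a smooth convex $\Phi$ on $\Ri$ which is constant on $(-\infty,-1]$ and satisfies $\Phi(\alpha)=\alpha$ for $\alpha\geq0$. So $0\leq\Phi'\leq1$ and $\int\Phi''=1$. Fix $g\in C_c^\infty(\Ri^{d-2})$ with $0\leq g\leq1$, $g(z)=1$ for $|z|\leq1/4$ and $g(z)=0$ for $|z|\geq1/2$. Set $\kappa=\tau L^{-2}$, where $\tau\in(0,1]$ is specified below.

Let $y_j$ denote the points of $2L^{-1}\Zi^2$ with $|y_j|\leq1/4$. Their number lies between $c^{-1}L^2$ and $c\,L^2$, and the open cylinders $r=|y-y_j|<L^{-1}$ are disjoint. On each cylinder put
\[
\alpha=\log(Lr)\;,\qquad\beta=\alpha+L\,g(z)\;,\qquad\psi=\kappa\,\big(\Phi(\beta)-\Phi(\alpha)-L\,g(z)\big)\;,
\]
and set $\psi=0$ elsewhere. The formula gives zero for $\alpha\geq0$ and $-\kappa Lg$ for $\alpha\leq-L-1$. Hence $\psi\in C_c^\infty(B_{2/3})$ for $L\geq8$. Moreover,
\[
\partial_r\psi=\kappa\,r^{-1}(\Phi'(\beta)-\Phi'(\alpha))\;,\qquad\nabla_z\psi=\kappa L\,(\Phi'(\beta)-1)\,\nabla g\;.
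\]
Since $\partial_r\psi$ vanishes unless $-L-1\leq\alpha\leq0$ one has
\begin{equation}
|\psi|+|\nabla_z\psi|\leq c\,L^{-1}\;,\qquad|\nabla_y\psi|\leq\kappa\,r^{-1}\;,\qquad\|\psi\|\leq c\,L^{-1/2}\;.
\label{e5}
\end{equation}

Let $\xi_r$ and $\xi_\theta$ be the radial and angular components of $\xi_y$ about $y_j$. Substitution in (\ref{e4}) gives $M=M_++M_0$ on each cylinder, where
\begin{align*}
M_+\xi\cdot\xi&=\kappa\,\Phi''(\beta)\Big((r^{-1}\xi_3-L\,(\partial_3g)\,\xi_r)^2+L^2(\partial_3g)^2\,\xi_\theta^2\Big)\;,\\
M_0\,\xi\cdot\xi&=-\kappa\,\Phi''(\alpha)\,r^{-2}\,\xi_3^2+\kappa L\,(\partial_3^2g)\,(\Phi'(\beta)-1)\,|\xi_y|^2\;.
\end{align*}
Thus $M_+\geq0$. Since $r\geq(eL)^{-1}$ on the support of $\Phi''(\alpha)$ one also has
\begin{equation}
|M_0\,\xi|\leq c_0\,\tau\,(|\xi_3|+L^{-1}|\xi_y|)
\label{e6}
\end{equation}
with $c_0$ independent of $\tau$ and $L$. We now fix $\tau$, independently of $L$, such that $M_0\geq-2^{-1}I$. Then
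\[
A=I+M\geq2^{-1}I+M_+
\]
is a smooth cell.

The next lemma describes the $A$-harmonic functions. Let $|P|_3$ denote the norm of $P$ in $C^3(\overline B_{2/3})$. Interior estimates give $|P|_3\leq c\,\|\nabla P\|_{L_2(B_{3/4})}$ for $P\in\cx$.

\begin{lemma}\label{l3}
If $P\in\cx$ then $E_AP=P-\psi\,\partial_3^2P+VP$, where $VP\in W^{1,2}_0(B)$ and
\[
\|VP\|\leq c\,L^{-1}|P|_3\;.
\]
In particular $\|E_AP-P\|\leq c\,L^{-1/2}\|P\|$.
\end{lemma}
\begin{proof}
Assume $|P|_3=1$. Set $Q=\partial_3^2P$ and $\tilde w=P-\psi\,Q$. Since $P$ and $Q$ are harmonic and $\divv M=0$ one has $\divv(A\nabla\tilde w)=R-\divv(M\nabla(\psi\,Q))$ with
\begin{align*}
R&=\sum_{k,l}M_{kl}\,\partial_k\partial_lP-\Delta(\psi\,Q)\\
&=-2\,\nabla_y\partial_3\psi\cdot\nabla_y\partial_3P+(\partial_3^2\psi)\,\Delta_yP-Q\,\Delta_z\psi-2\divv(\psi\,\nabla Q)\;.
\end{align*}
The essential point is that the two terms $Q\,\Delta_y\psi$ have cancelled. Each of the first three remaining terms is a sum of products of a second derivative of $P$ and a first derivative of a component of $\nabla_z\psi$. Therefore one integration by parts, (\ref{e5}) and the Poincar\'e inequality give
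\[
|(R,\varphi)|\leq c\,L^{-1}\|\varphi\|
\]
for all $\varphi\in W^{1,2}_0(B)$.

Next set $\xi=\nabla(\psi\,Q)$. As $r\leq L^{-1}$ on the cylinders it follows from (\ref{e5}) that
\[
|\xi_3|\leq c\,L^{-1}\;,\qquad|\xi_y|\leq c\,L^{-2}r^{-1}\;,\qquad\|\xi\|_2\leq c\;.
\]
So $\|M_0\,\xi\|_2\leq c\,L^{-1}$ by (\ref{e6}). Moreover, $M_+\xi\cdot\xi\leq c\,L^{-4}\,\Phi''(\beta)\,r^{-2}$. The integral of $\Phi''(\beta)\,r^{-2}$ over a cross-section of a cylinder is at most $2\pi$, and there are at most $c\,L^2$ cylinders. Hence $\int_BM_+\xi\cdot\xi\leq c\,L^{-2}$. Since $0\leq M_+\leq A$, the Cauchy--Schwarz inequality gives
\[
\Big|\int_BM_+\xi\cdot\nabla\varphi\Big|\leq c\,L^{-1}\ce_A(\varphi)^{1/2}\;.
\]

Thus $|\ce_A(\tilde w,\varphi)|\leq c\,L^{-1}\ce_A(\varphi)^{1/2}$ for all $\varphi\in W^{1,2}_0(B)$. The choice $\varphi=VP=E_AP-\tilde w$ satisfies $\ce_A(\varphi)=-\ce_A(\tilde w,\varphi)$, which gives the first estimate. The second then follows from (\ref{e5}).
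\end{proof}

We now place small balls beside the fibres. For each integer $n\in[L/2,L-1]$ set $r_n=L^{-1}e^{-n}$. The balls of {\it level} $n$ have radius $\ell_i=r_n/4$ and centres
\[
x^{(i)}=(y_j+(r_n,0),z)\;,\qquad z\in r_n\Zi^{d-2}\;,\quad|z|\leq1/8\;,
\]
where $y_j$ runs over all the axes. Denote the balls of all levels by $D_i$. On a ball of level $n$ one has $3r_n/4\leq r\leq5r_n/4$. It follows that the $D_i$ have disjoint closures in $B_{2/3}$. Each level contributes between $c^{-1}L^2$ and $c\,L^2$ to the sum of the $\ell_i^{\,d-2}$. Therefore
\begin{equation}
\ell_i\leq e^{-L/2}\;,\qquad c^{-1}L^3\leq\sum_i\ell_i^{\,d-2}\leq c\,L^3\;.
\label{e7}
\end{equation}
On $D_i$ one has $g=1$, $\alpha\leq-1$ and $\beta\geq0$. So $\psi$ differs from $\kappa\log r$ by a constant and, by (\ref{e4}), $A=I$ on $D_i$.

Let $O$ be the reflection which exchanges the first and third coordinates, and set $F_i(x)=x^{(i)}+\ell_i\,Ox$. Then $D_i=F_i(B)$ and, up to an additive constant,
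\[
\psi\circ F_i=\kappa\,\Theta\;,\qquad\Theta(x)=2^{-1}\log\big((4+x_3)^2+x_2^2\big)\;.
\]
The function $\Theta\in\cx$ does not depend on $i$ or $L$. Moreover,
\begin{equation}
\partial_3^2\Theta=\frac{x_2^2-(4+x_3)^2}{((4+x_3)^2+x_2^2)^2}\leq-\frac1{100}
\label{e8}
\end{equation}
on $B$. This is the reason for the reflection: a copy of the cell placed in $D_i$ responds to the field of the neighbouring fibre.

\begin{lemma}\label{l4}
There is a set $\cg$ of indices with $\sum_{i\in\cg}\ell_i^{\,d-2}\geq c^{-1}L^3$ such that
\begin{equation}
\|(E_AP)\circ F_i+\kappa\,(\partial_3^2P)(x^{(i)})\,\Theta\|\leq c\,\kappa\,L^{-1/2}\|P\|
\label{e9}
\end{equation}
for all $i\in\cg$ and $P\in\cx$.
\end{lemma}
\begin{proof}
Let $(P_k)$ be an orthonormal basis of $\cx$ consisting of homogeneous harmonic polynomials. Then $|P_k|_3\leq c\,(3/4)^{\deg P_k}$, and so $\sum_k|P_k|_3^2<\infty$. Set $e_i=\sum_k\|\nabla VP_k\|^2_{L_2(D_i)}$. Lemma~\ref{l3} gives $\sum_ie_i\leq c\,L^{-2}$. Define
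\[
\cg=\{i:e_i\leq b\,L^{-5}\ell_i^{\,d-2}\}
\]
with $b>0$. The indices outside $\cg$ contribute at most $c\,b^{-1}L^3$ to the sum in (\ref{e7}). So we can fix $b$, independently of $L$, such that $\cg$ carries at least half of that sum.

Let $i\in\cg$ and $\|P\|=1$. Expansion in the basis and (\ref{e3}) give
\[
\|(VP)\circ F_i\|^2\leq\ell_i^{\,2-d}e_i\leq b\,L^{-5}\;.
\]
Next $\|P\circ F_i\|\leq c\,\ell_i$. Finally, with $Q=\partial_3^2P$, the gradient of $(\psi\,Q)\circ F_i-\kappa\,Q(x^{(i)})\,\Theta$ is
\[
\kappa\,(Q\circ F_i-Q(x^{(i)}))\,\nabla\Theta+(\psi\circ F_i)\,\nabla(Q\circ F_i)\;,
\]
which is bounded by $c\,\ell_i$. Since $\ell_i\leq e^{-L/2}$ and $\kappa L^{-1/2}=\tau L^{-5/2}$, the estimate (\ref{e9}) follows from Lemma~\ref{l3}.
\end{proof}

\subsection{The transfer operator}\label{S4.2}

Let $\ci$ be a non-empty subset of $\cg$. Henceforth all sums over $i$ are restricted to $\ci$, and insertions are made only in the balls $D_i$ with $i\in\ci$. Set
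\[
W=\sum_i\ell_i^{\,d-2}\;.
\]
For a word $\omega=i_1\ldots i_n$ in $\ci$, of length $|\omega|=n$, write $F_\omega=F_{i_1}\circ\cdots\circ F_{i_n}$ and $\ell_\omega=\ell_{i_1}\cdots\ell_{i_n}$. The empty word gives the identity. Define
\begin{equation}
C=I+\sum_\omega F_{\omega*}M\;,\qquad\Sigma=\bigcap_{n\geq0}\;\bigcup_{|\omega|=n}F_\omega(\overline B)\;.
\label{e10}
\end{equation}
Since $M$ vanishes outside $B$ and on each $D_i$, at most one term of the series is non-zero at any point. The partial sums $C_n$ over $|\omega|<n$ are the cells given by $C_0=I$ and $C_{n+1}=A[C_n]$, and they converge boundedly to $C$. Hence $C$ is a cell. In particular it satisfies (\ref{e1}) and $\divv C=0$. Moreover, $C=A[C]$ and $C=F_{\omega*}C$ on $F_\omega(B)$. The series is locally finite outside $\Sigma$, so $C$ is smooth there.

If $s<d$ and
\begin{equation}
\sum_i\ell_i^{\,d-s}<1
\label{e11}
\end{equation}
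then $\sum_\omega\ell_\omega^{\,d-s}<\infty$. Therefore $\Sigma$ has zero $(d-s)$-dimensional Hausdorff measure. Further, the gradients of the terms in (\ref{e10}) are non-zero on disjoint sets and $\|\nabla F_{\omega*}M\|_s^s=\ell_\omega^{\,d-s}\|\nabla M\|_s^s$. So (\ref{e11}) also implies that $C\in\cc_s$.

\begin{prop}\label{p2}
For all large $L$ and all non-empty $\ci\subseteq\cg$ there are a $\lambda\geq c^{-1}L^{-2}\,W$ and a non-zero bounded linear functional $\Lambda$ on $\cx$ such that
\begin{equation}
\sum_i\ell_i^{\,d-2}\,\Lambda\Pi(w\circ F_i)=\lambda\,\Lambda\Pi w
\label{e12}
\end{equation}
for all $C$-harmonic $w$.
\end{prop}
\begin{proof}
Let $\|P\|=1$ and $w_0=E_AP$. It follows from (\ref{e3}) and (\ref{e9}) that $\|\nabla w_0\|_{L_2(U)}\leq c\,\kappa\,W^{1/2}$. So, if $A'$ is a cell with $\sigma(A')\leq1/2$, Lemma~\ref{l2} gives
\begin{equation}
\|\hat w-w_0\|\leq c\,\sigma(A')\,\kappa\,W^{1/2}\;.
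\label{e13}
\end{equation}
But $\kappa\,W^{1/2}\leq c\,L^{-1/2}$ by (\ref{e7}), and $\hat w=E_{A[A']}P$ outside $B_{2/3}$. Therefore Lemmas~\ref{l1} and \ref{l3} give $\sigma(A[A'])\leq c_1L^{-1/2}$, with $c_1$ independent of $A'$. Assume $c_1L^{-1/2}\leq1/2$. Then $\sigma(C_n)\leq c_1L^{-1/2}$ for all $n$, by induction. Next
\[
\|E_{C_n}P-E_CP\|\leq2\,\|(C-C_n)\nabla E_CP\|_{L_2(B)}\to0
\]
by dominated convergence. Hence $\sigma(C)\leq c_1L^{-1/2}$.

Now take $A'=C$, so $A[A']=C$, and define the transfer operator $T$ on $\cx$ by
\[
TP=\sum_i\ell_i^{\,d-2}\,\Pi((E_CP)\circ F_i)=\sum_i\ell_i^{\,d-2}\,\hat w\circ F_i\;.
\]
The Cauchy--Schwarz inequality, (\ref{e3}) and (\ref{e13}) give
\[
\Big\|TP-\sum_i\ell_i^{\,d-2}\,w_0\circ F_i\Big\|\leq W^{1/2}\|\hat w-w_0\|\leq c\,L^{-1/2}\kappa\,W\;.
\]
Combining this with (\ref{e9}) one obtains
\[
(\kappa W)^{-1}TP=\zeta(P)\,\Theta+NP\;,\qquad\zeta(P)=-W^{-1}\sum_i\ell_i^{\,d-2}\,(\partial_3^2P)(x^{(i)})\;,
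\]
where $N$ is an operator of norm at most $c\,L^{-1/2}$. The functional $\zeta$ has norm at most $c$, and $\zeta(\Theta)\geq1/100$ by (\ref{e8}).

For large $L$ the function $a\mapsto\zeta((aI-N)^{-1}\Theta)$ is therefore continuous on $[1/200,\infty)$, exceeds one at $a=1/200$ and tends to zero at infinity. Choose $a$ at which it equals one and set $\Lambda=\zeta\circ(aI-N)^{-1}$. Then $\Lambda(\Theta)=1$ and $\Lambda N=a\Lambda-\zeta$. Hence $\Lambda T=\lambda\Lambda$ with $\lambda=a\,\kappa\,W$. This is (\ref{e12}), because $w=E_C\Pi w$ for each $C$-harmonic $w$.
\end{proof}

\subsection{Singular solutions}\label{S4.3}

Next we convert the eigenvector $\Lambda$ into a solution of the adjoint equation. Let $q$ be the exponent dual to $p$, with $1/q=0$ if $p=1$.

\begin{prop}\label{p3}
Let $L$ be large and assume
\begin{equation}
\Big(\sum_i\ell_i^{\,d}\Big)^{1/q}<\lambda\;.
\label{e14}
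\end{equation}
Then there are $u\in L_q$ and $f\in L_\infty$, supported in $\overline B_{7/8}$, such that $\int f=0$ and
\begin{equation}
(u,H\varphi)=(f,\varphi)
\label{e15}
\end{equation}
for all $\varphi\in C_c^\infty(\Ri^d)$. Moreover, $u\notin W^{1,2}$ and $H$ is not $L_p$-unique.
\end{prop}
\begin{proof}
First we represent $\Lambda$ by a function. Each $C$-harmonic $w$ is harmonic in $B\backslash\overline B_{2/3}$. So (\ref{e12}), the Caccioppoli inequality and the mean value property give
\[
|\Lambda\Pi w|\leq K\,\|\nabla w\|_{L_2(B_{3/4})}\leq K'\,\|w\|_{L_2(B_{5/6}\backslash B_{3/4})}\leq K''\,\|w\|_{L_1(B_{7/8})}\;.
\]
By the Hahn--Banach theorem there is an $f\in L_\infty$, supported in $\overline B_{7/8}$, with $(f,w)=\Lambda\Pi w$ for all $C$-harmonic $w$. The choice $w=1$ gives $\int f=0$.

Secondly, set
\[
f_1=f-\lambda^{-1}\sum_i\ell_i^{-2}\,f\circ F_i^{-1}\;.
\]
If $w$ is $C$-harmonic then so is each $w\circ F_i$, and (\ref{e12}) states that $(f_1,w)=0$. Let $v\in W^{1,2}_0(B)$ be the solution of
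\begin{equation}
\ce_C(v,\varphi)=(f_1,\varphi)
\label{e16}
\end{equation}
for all $\varphi\in W^{1,2}_0(B)$. Both sides of (\ref{e16}) vanish if $\varphi$ is $C$-harmonic. Therefore (\ref{e16}) is valid for all $\varphi\in W^{1,2}(B)$. Thus $v$, extended by zero, satisfies $H_Fv=f_1$ on $\Ri^d$. It is bounded and H\"older continuous by the De Giorgi--Nash theorem (\cite{GT}, Theorem~8.24). Moreover, it is harmonic for $|x|>7/8$ and zero for $|x|>1$. Hence it is supported in $\overline B_{7/8}$.

Thirdly, define
\begin{equation}
u=\sum_{n\geq0}u_n\;,\qquad u_n=\lambda^{-n}\sum_{|\omega|=n}v\circ F_\omega^{-1}\;.
\label{e17}
\end{equation}
The terms of $u_n$ have disjoint supports. So $\|u_n\|_q=\lambda^{-n}(\sum_i\ell_i^{\,d})^{n/q}\|v\|_q$ and the series converges in $L_q$ by (\ref{e14}). Fix $\varphi\in C_c^\infty(\Ri^d)$ and set
\[
J_n=\lambda^{-n}\sum_{|\omega|=n}\ell_\omega^{\,d-2}\,(f,\varphi\circ F_\omega)\;.
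\]
Since $C=F_{\omega*}C$ on $F_\omega(B)$ it follows from (\ref{e3}) and (\ref{e16}) that
\[
(u_n,H\varphi)=h(u_n,\varphi)=\lambda^{-n}\sum_{|\omega|=n}\ell_\omega^{\,d-2}\,(f_1,\varphi\circ F_\omega)=J_n-J_{n+1}\;.
\]
But $\int f=0$. Therefore $|(f,\varphi\circ F_\omega)|\leq\ell_\omega\|f\|_1\|\nabla\varphi\|_\infty$ and
\[
|J_n|\leq\|f\|_1\|\nabla\varphi\|_\infty\Big(\lambda^{-1}\sum_i\ell_i^{\,d-1}\Big)^n\leq\|f\|_1\|\nabla\varphi\|_\infty\,(c\,L^2e^{-L/2})^n\;.
\]
So $J_n\to0$ if $L$ is large. Since $J_0=(f,\varphi)$, summation over $n$ gives (\ref{e15}).

Finally, since $\Lambda\neq0$, there is a $C$-harmonic $w$ with $(f,w)\neq0$. It is locally bounded in $B$. Choose $\chi\in C_c^\infty(B)$ equal to one near $\overline B_{7/8}$. Then $\chi w\in D(H_F)$, and $H_F(\chi w)=-2\,\nabla\chi\cdot\nabla w-w\,\Delta\chi$ is a smooth function which vanishes on $\overline B_{7/8}$. Hence $\chi w\in D(H_p)$ and
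\[
(u,H_p(\chi w))=0\neq(f,\chi w)\;.
\]
Both sides of (\ref{e15}) are continuous in the graph norm of $H_p$. Therefore $C_c^\infty(\Ri^d)$ is not a core of $H_p$, and $H$ is not $L_p$-unique. Similarly, if $u\in W^{1,2}$ then (\ref{e15}) would give $(f,\chi w)=h(u,\chi w)=(u,H_F(\chi w))=0$, which is a contradiction.
\end{proof}

It remains to choose $\ci$ such that (\ref{e11}) and (\ref{e14}) are both satisfied.

\begin{proof}[Proof of Theorem~{\rm\ref{t2}}]
The Markov uniqueness is established in Proposition~\ref{p4} below. Here we prove the other statements.

First assume $s<2$ and take $\ci=\cg$. Then $W\geq c^{-1}L^3$, and so $\lambda\geq c^{-1}L$. Moreover,
\[
\sum_i\ell_i^{\,d-s}\leq c\,L^3e^{-(2-s)L/2}
\]
by (\ref{e7}). Hence for large $L$ one has (\ref{e11}) and $\lambda>1$. Since $\sum_i\ell_i^{\,d}<1$, Condition~(\ref{e14}) is satisfied for every $p$. So $H$ is not $L_p$-unique for any $p$.

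Let $\ell_*$ be the least of the $\ell_i$. For small $\gamma>0$ the $C^\gamma$-norm of $u_n$ is at most $K(\lambda\,\ell_*^\gamma)^{-n}$, and $\lambda\,\ell_*^\gamma>1$. Further
\[
\|\nabla u_n\|_s=\lambda^{-n}\Big(\sum_i\ell_i^{\,d-s}\Big)^{n/s}\|\nabla v\|_s\;.
\]
Thus $u$ is H\"older continuous and $u\in W^{1,s}$. Then (\ref{e15}) states that $\divv(C\nabla u)=-f$.

By scaling, the functions $u\circ F_\omega^{-1}$ with $|\omega|=n$ are in $D(H^*)$. They have disjoint compact supports, so no non-trivial linear combination of them is in $W^{1,2}$. Since $D(H_F)\subseteq W^{1,2}$ and $D(H^*)=D(H_F)+\ker(I+H^*)$, the dimension of the kernel is at least $|\ci|^n$ for all $n$. But $|\ci|\geq2$, because $W>1$. So the deficiency indices are infinite. This proves Statement~\ref{t2-1}.

Secondly, assume $p>1$ and $s<\min(2p,d)$. Choose $\theta\leq d$ with $\max(s,2)<\theta<2p$, taking $\theta=d$ if $2p>d$. There are at most $L$ levels. Hence, by Lemma~\ref{l4}, some level contains at least $c^{-1}L^2\ell^{\,2-d}$ balls of $\cg$, where $\ell\leq e^{-L/2}$ is their common radius. For large $L$ we may therefore take $\ci$ to consist of $\lceil\ell^{\,\theta-d}\rceil$ of these balls. Then
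\[
\sum_i\ell_i^{\,d-s}\leq2\,\ell^{\,\theta-s}\;,\qquad\Big(\sum_i\ell_i^{\,d}\Big)^{1/q}\leq2\,\ell^{\,\theta/q}\;,\qquad\lambda\geq c^{-1}L^{-2}\ell^{\,\theta-2}\;.
\]
But $\theta-s>0$ and $\theta/q-(\theta-2)=2-\theta/p>0$. So (\ref{e11}) and (\ref{e14}) are satisfied for large $L$, and Proposition~\ref{p3} applies. If $\theta=d$ then $\ci$ has one element and $\Sigma$ is a single point. This proves Statement~\ref{t2-2}. The two cases together cover all the values of $p$ and $s$ in the theorem.
\end{proof}

Theorem~\ref{t1} now follows. Proposition~\ref{p1} gives \ref{t1-3}$\Rightarrow$\ref{t1-1}, the implication \ref{t1-1}$\Rightarrow$\ref{t1-2} is evident, and Theorem~\ref{t2} gives \ref{t1-2}$\Rightarrow$\ref{t1-3}. For $s=1$ one uses the inclusion $\cc_{3/2}\subseteq\cc_1$.

\section{Markov uniqueness and the Cauchy equation}\label{S5}

In the examples of Section~\ref{S4} the set $\Sigma$ has dimension at most $d-s<d-1$. This is sufficient to exclude any second symmetric Markov evolution.

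\begin{prop}\label{p4}
Assume $C$ satisfies $(\ref{e1})$ and is locally Lipschitz outside a compact set $\Sigma$ of zero $(d-1)$-dimensional Hausdorff measure. Then $H$ is Markov unique.
\end{prop}
\begin{proof}
The set $\Omega=\Ri^d\backslash\Sigma$ is connected and has full measure. Almost every line parallel to a coordinate axis misses $\Sigma$, so $W^{1,2}(\Omega)=W^{1,2}(\Ri^d)$.

Let $k$ be the form of a submarkovian self-adjoint extension of $H$. This operator also extends the restriction of $H$ to $C_c^\infty(\Omega)$, where the coefficients are locally Lipschitz. By Proposition~2.1 of \cite{Rob} the form domain of any such extension is contained in
\[
\{\varphi\in W^{1,2}_{\loc}(\Omega):C\nabla\varphi\cdot\nabla\varphi+\varphi^2\in L_1(\Omega)\}\;.
\]
Hence $D(k)\subseteq W^{1,2}(\Ri^d)=D(h)$. But $k$ is closed and agrees with $h$ on $C_c^\infty(\Ri^d)$, which is a core of $h$. Therefore $k=h$.
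\end{proof}

Nevertheless the symmetric evolution is not the only positive one.

\begin{proof}[Proof of Corollary~{\rm\ref{c1}}]
The semigroup $S$ is conservative and has a continuous kernel satisfying Gaussian upper and lower bounds \cite{Aro}. So $\rho_t=S_t\rho_0$ is a probability solution of (\ref{e2}), and it is bounded if $\rho_0$ is bounded. Moreover, $\rho_t$ is bounded away from zero on $B$, uniformly for $t\in[1,2]$.

Let $u$ and $f$ be the bounded functions of Proposition~\ref{p3}. Fix a non-zero $\vartheta\in C_c^\infty(1,2)$ and set
\[
\delta_t=\vartheta(t)\,u-\int_0^tdt'\,S_{t-t'}\big(\vartheta'(t')\,u+\vartheta(t')\,f\big)\;.
\]
Then $t\mapsto\delta_t$ is $L_1$-continuous and $\delta_t=0$ for $t\leq1$. It follows from (\ref{e15}) that
\[
\frac{d}{dt}(\delta_t,\varphi)=-(\delta_t,H\varphi)
\]
for all $\varphi\in C_c^\infty(\Ri^d)$. Thus $\delta$ solves (\ref{e2}). Since $S$ is conservative and $\int f=0$ one has $\int\delta_t=0$. Next $|u|+|f|\leq K\rho_{t'}$ for $t'\in[1,2]$, and $S_{t-t'}\rho_{t'}=\rho_t$. Hence $|\delta_t|\leq K'\rho_t$ for all $t>0$, by positivity of $S$.

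Finally the norm of $S_t$ from $L_2$ to $W^{1,2}$ is at most $K(1+t^{-1/2})$. So the integral in the definition of $\delta_t$ is in $W^{1,2}$. But $u\notin W^{1,2}$. Therefore $\delta_t\neq0$ whenever $\vartheta(t)\neq0$. The functions $\rho_t+\varepsilon\,\delta_t$ with $|\varepsilon|\leq1/K'$ are consequently distinct probability solutions with initial value $\rho_0$, and they are all bounded by $2\rho_t$.
\end{proof}

By the superposition principle (\cite{Tre}, Theorem~2.5) each of these solutions is, on any bounded time interval, the family of marginals of a solution of the martingale problem for $\sum c_{kl}\,\partial_k\partial_l$. Hence this problem has several solutions from every starting point, although Lebesgue measure is a symmetrizing measure for the operator. If the initial density is bounded then uniqueness is not restored by requiring the marginals to have bounded densities.

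\end{document}
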